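\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\Z}{\mathbb Z}

\title{Locally planar graphs are weakly 2-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K\"undgen and Ramamurthi asked in 2002 whether every triangulation of a fixed
surface with sufficiently large edge-width has a vertex 2-coloring with no
monochromatic face. This was known for the projective plane and for
triangulations in which all degrees are even. We prove it for all
triangulations of all surfaces, and for all cellularly embedded simple graphs.
For simple triangulations of large edge-width with no nonfacial triangle, we
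determine exactly which $\Z_2$-homology classes contain a 2-factor of the dual
cubic graph. The main tool is a steerable version of a contraction used by
Diwan to find chords of 2-factors in planar cubic graphs.
\end{abstract}

\section{Introduction}

Throughout, $S$ is a closed connected surface other than the sphere, orientable
or not, and $g=\dim H_1(S;\Z_2)$ is its Euler genus. A \emph{triangulation} is a
loopless cellularly embedded graph whose faces all have length three; parallel
edges are allowed. The \emph{edge-width} of an embedded graph is the length of a
shortest noncontractible cycle. A \emph{weak 2-coloring} is a coloring of the
vertices with two colors in which no face is monochromatic. A triangulation has
a weak 2-coloring if and only if it has a spanning bipartite quadrangulation:
keep the bichromatic edges.

Penaud \cite{Pe} deduced from Petersen's theorem that plane triangulations are
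weakly 2-colorable. This fails for $K_6$ on the projective plane and for $K_7$
on the torus. K\"undgen and Ramamurthi \cite{KR} asked whether local planarity
restores it.

\begin{question}
Is there, for every $S$, a constant $w(S)$ such that every triangulation of $S$
with edge-width at least $w(S)$ is weakly 2-colorable?
\end{question}

\paragraph{Previous results.}
Call a triangulation \emph{even} if all its degrees are even. K\"undgen and
Thomassen \cite{KT} gave a positive answer for even triangulations of the
projective plane and the torus. Nakamoto, Noguchi and Ozeki \cite{NNO} did so
for even triangulations of all remaining surfaces. For $g\ge2$ they also found
spanning nonbipartite quadrangulations in even triangulations of large
edge-width. Without evenness, Noguchi \cite{No} settled the projective plane by
a complete characterization. Enami \cite{En} gives a recent account of the
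question and of these partial results.

\paragraph{New results.}
We answer the question in full.

\begin{thm}\label{thm:color}
For every $S$ there is a constant $w(S)$ with the following properties.
\begin{enumerate}
\item[(a)] Every triangulation of $S$ with edge-width at least $w(S)$ is weakly
2-colorable, and so has a spanning bipartite quadrangulation. If $g\ge2$, it
also has a spanning nonbipartite quadrangulation.
\item[(b)] Every simple graph cellularly embedded in $S$ with edge-width at
least $2w(S)$ is weakly 2-colorable.
\end{enumerate}
\end{thm}

Weak 2-colorings correspond to null-homologous 2-factors of the dual. We treat
all homology classes at once. Call a triangulation \emph{clean} if it is simple
and every 3-cycle bounds a face.

\begin{thm}\label{thm:main}
For every $S$ there is a constant $w_0(S)$ such that the following holds. Let
$T$ be a clean triangulation of $S$ with edge-width at least $w_0(S)$, and let
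$G$ be its dual cubic graph.
\begin{enumerate}
\item[(a)] If $G$ has a face of odd length, or $G$ is bipartite, then every
class in $H_1(S;\Z_2)$ contains a 2-factor of $G$.
\item[(b)] Otherwise the length of cycles of $G$ modulo $2$ defines a nonzero
homomorphism $H_1(S;\Z_2)\to\Z_2$, and the classes containing a 2-factor are
exactly those in its kernel.
\end{enumerate}
\end{thm}

The proof uses compactness and gives no explicit value for the constants. They
must depend on $S$; see the remark in Section~\ref{sec:color}.

\paragraph{Method.}
Diwan \cite{Di} constructs constrained non-monochromatic colorings of plane
triangulations as follows. Starting from an edge known to be bichromatic, he
identifies every second neighbor of a vertex. He removes the resulting 2-cycles
and separating triangles with the strong form of Petersen's theorem. In the
dual, the identification excludes from the matching every second edge around a
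face. (Related splitting operations are used to count perfect matchings in
\cite{EKKKN}.)

We perform this reduction one edge at a time. We show that it can be steered
along an arbitrarily long path while leaving only two vertices of degree two in
the dual (Section~\ref{sec:grow}). We use it to make each of $g$ curves forming
a homology basis cross the dual just once (Section~\ref{sec:gates}). Tutte's
theorem then shows that a perfect matching can be prescribed at these $g$
crossings, up to the one obstruction in Theorem~\ref{thm:main}(b)
(Section~\ref{sec:tutte}).

\section{Preliminaries}

For a vertex set $A$, let $d(A)$ be the number of edges leaving $A$, and $e(A)$
the number with both ends in $A$. A graph is \emph{factor-critical} if deleting
any one vertex leaves a graph with a perfect matching. Such a graph has odd
order, and if it is bipartite it is a single vertex. We use three known
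theorems.

\begin{description}
\item[(P)] A 2-edge-connected cubic multigraph has a perfect matching avoiding
any two given edges, and hence one containing any given edge \cite{Pl}.
\item[(T)] If a graph $H$ of even order has no perfect matching, then for some
$X\subseteq V(H)$ the graph $H-X$ has at least $|X|+2$ components, all
factor-critical \cite[Theorem 2.2.3]{Die}.
\item[(RS)] For every cubic graph $W$ cellularly embedded in $S$, every graph
embedded in $S$ with sufficiently large face-width contains a subdivision of
$W$, embedded as $W$ is up to a homeomorphism of $S$ (\cite{RS}; see also
\cite[Section 5.9]{MT}).
\end{description}

The face-width of the dual of a triangulation $T$ equals the edge-width of $T$.

Let $H$ be a graph drawn in $S$. Call two perfect matchings equivalent if their
symmetric difference is null-homologous over $\Z_2$, and let $N(H)$ be the
number of equivalence classes. For cubic $H$, this is the number of homology
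classes containing a 2-factor. A \emph{reduction} of $H$ is a graph obtained by
a sequence of the following operations.
\begin{description}
\item[(R1)] Pass to a subgraph $H'$ such that $H-V(H')$ has a perfect matching.
In particular, edges may be deleted.
\item[(R2)] Suppress two adjacent vertices of degree two, replacing a path with
three edges by one edge drawn along it.
\end{description}
Under (R1), perfect matchings of $H'$ extend to $H$ by one fixed matching. Under
(R2), perfect matchings correspond bijectively, and their symmetric differences
are unchanged as subsets of $S$. Hence every reduction $H'$ of $H$ satisfies
\[
N(H')\le N(H),\qquad |V(H')|\equiv|V(H)|\pmod 2 .
\]
Each cycle of $H'$ is drawn along a cycle of $H$ whose length has the same
parity, and a bipartition of $H$ restricts to a bipartition of $H'$.

\begin{lem}\label{lem:piece}
Let $A$ be a vertex set with exactly two leaving edges $f_1,f_2$, such that
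$d(A')\ge2$ for every nonempty $A'\subseteq A$. Suppose that $j\le2$ vertices
of $A$ have degree two and the others have degree three. Then a reduction
replaces $A,f_1,f_2$ by a single edge if $j=0$, replaces them by a
once-subdivided edge if $j=1$, and deletes them if $j=2$.
\end{lem}

\begin{proof}
Contract the complement of $A$ to a vertex $o$ of degree two. The resulting
graph is 2-edge-connected. We make it cubic and apply (P).

If $j=2$, suppress $o$ and join the two vertices of degree two in $A$. A perfect
matching avoiding the two new edges is a perfect matching of $A$, so (R1)
applies.

If $j=0$, suppress $o$. We get two matchings covering $A$, one using both of
$f_1,f_2$ and one using neither. If $j=1$, join $o$ to the vertex of degree two
in $A$. We get two matchings covering $A$, one using only $f_1$ and one using
only $f_2$. In both cases the symmetric difference contains a path through $A$
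from $f_1$ to $f_2$, and the rest of $A$ has a perfect matching. Counting
degrees gives $|A|\equiv j\pmod2$, so the number of vertices of $A$ on this path
is also congruent to $j$. Apply (R1) and then (R2).
\end{proof}

\section{Growing a vertex along a path}\label{sec:grow}

A \emph{near-triangulation} $\Delta$ is a simple graph triangulating a closed
disk. Its dual $G(\Delta)$ has a vertex for each triangular face in the disk, an
edge for each interior edge, and a dangling half-edge for each boundary edge.
Half-edges count in degrees and in $d(\cdot)$. Our reductions never remove them
or their ends, so they remain valid when $\Delta$ is part of a larger
triangulation.

For a set $Z$ of interior edges, called \emph{marked} edges, $G(\Delta,Z)$ is
obtained by subdividing their dual edges once. The subdividing vertices are
called \emph{marks}. The \emph{link} of a vertex $a$ is the path or cycle formed
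by the edges opposite to $a$ in the faces at $a$.

\begin{lem}\label{lem:grow}
Let $a,b$ be distinct nonadjacent vertices of a near-triangulation $\Delta$, and
let $Q$ be an $a$--$b$ path. Let $R_i$ be the set of vertices within distance
$i$ of $Q-\{a,b\}$ in $\Delta-\{a,b\}$, and suppose that all vertices of $R_4$
are interior. Then there are a connected set $B$ consisting of $a$ and some
interior vertices, a near-triangulation $\Delta'$ with the same boundary, and a
set $Z$ of two interior edges of $\Delta'$ at $a$, such that:
\begin{enumerate}
\item[(i)] $\Delta'$ arises by contracting $B$ to $a$ and discarding loops and
duplicate edges; in particular $\Delta'-a=\Delta-B$;
\item[(ii)] $B$ contains $b$ or a neighbor of $b$;
\item[(iii)] $G(\Delta',Z)$ is a reduction of $G(\Delta)$;
\item[(iv)] if $G(\Delta)$ is bipartite, the two marks lie in opposite classes.
\end{enumerate}
\end{lem}

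\begin{proof}
We modify the near-triangulation and its dual together, and let $B$ consist of
$a$ and all vertices removed so far. We are always in one of two states.
\begin{description}
\item[State I.] Exactly two edges are marked. Both are interior edges at $a$,
and one of them is called \emph{active}.
\item[State II.] No edge is marked, and one interior edge at $a$ is
\emph{absent}, meaning that its dual edge has been deleted. This edge is
active.
\end{description}
We start in State II by deleting the dual of the first edge of $Q$. The active
edge is always denoted by $av$.

\medskip\noindent\emph{Absorbing a vertex.}
In State II let $z=v$. In State I let $z$ be a neighbor of $v$ in the link of
$a$ such that $az$ is unmarked. We will always have $z\in R_3$.

On each side of $az$, the 3-cycles through $az$ bound nested disks. Let $azp$
and $azq$ be the outermost ones on the two sides. In State I, name them so that
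the disk of $azp$ contains the face $avz$. All sides of these two triangles are
interior edges. Indeed, $z$ is interior, $p,q\in R_4\cup\{b\}$, and $ab$ is not
a boundary edge.

Delete everything inside the two triangles, contract $az$ to $a$, and merge $ap$
with $zp$ and $aq$ with $zq$. After the deletion, $p$ and $q$ are the only
common neighbors of $a$ and $z$. So the result is again a near-triangulation
with the same boundary. The surviving neighbors of $z$ other than $a$ form a
$p$--$q$ path $P$ in the new link of $a$. The set $B$ stays connected, because
neither $p$ nor $q$ was a cutvertex. Thus (i) is maintained.

We now perform the corresponding reduction of the dual. In State I, first delete
the dual edge of $az$. The vertex $avz$ of the dual now has degree two and is
adjacent to the mark on $av$; suppress both by (R2).

In either state, for $r\in\{p,q\}$ let $A_r$ consist of the remaining dual
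vertices inside $azr$, together with any remaining mark on $ar$. If $A_r$ is
empty, it has already been replaced by a single edge. Otherwise exactly two
edges leave it. In a near-triangulation, a nonempty set of faces has at least
three boundary edges. Only the dual of $az$ has been deleted, so every nonempty
subset of $A_r$ has at least two leaving edges. Apply Lemma~\ref{lem:piece} to
$A_p$ and $A_q$.
\begin{itemize}
\item In State II, each has one vertex of degree two. So $ap$ and $aq$ become
marked.
\item In State I, apart from the inactive mark, $A_p$ has no vertex of degree
two and $A_q$ has one. If the inactive mark is in $A_q$, then $aq$ becomes
absent and no mark remains. Otherwise $aq$ becomes marked, and the inactive mark
either stays where it is or moves to $ap$.
\end{itemize}
We are again in State I or II, and we declare $aq$ active.

\medskip\noindent\emph{Steering.}
As long as $b$ survives and is not adjacent to $a$, we maintain the following
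invariant.
\begin{quote}
There is an inner vertex $y$ of $Q$ such that the whole subpath $Q[y,b]$
survives, and there is a $v$--$y$ path $L$ in the link of $a$ with
$V(L)\subseteq R_2$.
\end{quote}
Initially $y=v$. Choose the next vertex $z$ to absorb as follows.
\begin{itemize}
\item In State II, $z=v$. If $v\neq y$, name the triangles so that $L$ starts on
the side of $azq$.
\item In State I with $v\ne y$, let $z$ follow $v$ on $L$. If $az$ is marked,
make it the active edge instead, shorten $L$, and choose again.
\item In State I with $v=y$, let $z$ be a neighbor of $y$ in the link of $a$
with $az$ unmarked. There are two neighbors and only one other marked edge.
\end{itemize}
In all cases $z\in R_2$. Absorb $z$, and suppose that $b$ still survives and is
not adjacent to $a$. Let $Q[y',b]$ be the longest surviving final segment of
$Q[y,b]$. We need a $q$--$y'$ path within $R_2$ in the new link.

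Suppose first that $z$ lies on $Q[y,b]$ or is adjacent to $y$. Then $z\in R_1$,
so $V(P)\subseteq R_2$. If $y'=y$, then $y'$ is a surviving neighbor of $z$. If
$y'\ne y$, the predecessor of $y'$ on $Q$ is $z$ or lies inside one of the two
triangles; in the latter case $y'\in\{p,q\}$. In every case $y'\in P$, and a
subpath of $P$ works.

Otherwise $z$ lies on $L$, and $L$ continues from $z$ on the side of $azq$. Both
this continuation and $Q[y,b]$ avoid $a$ and $z$. So they can enter or leave the
inside of $azr$ only through $r$, and they do so at most once. If $y$ is inside
$azq$, then $y'=q$. If $y$ is inside $azp$, then $y'=p$ and $L[q,p]$ survives.
If $y$ survives, then $y'=y$ and $L[q,y]$ survives. The surviving subpath is
still in the link of $a$, so the invariant is maintained.

Each absorption removes a vertex, so eventually (ii) holds. If we are then in
State II, absorb $v$ once more. This is allowed because $v\ne b$ and $v$ was a
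neighbor of the last absorbed vertex, so $v\in R_3$. We end in State I, with
(i)--(iii) established.

For (iv), give the two classes signs $\pm1$. The signed sum of the degrees, not
counting half-edges, is zero both before and after the reduction. Reductions
remove equally many vertices of each sign, and the half-edges are unchanged. As
all vertices other than the marks have degree three, the signs of the two marks
sum to zero.
\end{proof}

\section{Reducing to $g$ crossings}\label{sec:gates}

We begin the proof of Theorem~\ref{thm:main}. A 2-factor of $G$ has $|V(G)|$
edges, an even number, so in case (b) its class lies in the kernel. It therefore
suffices to prove
\begin{equation}\label{eq:goal}
N(G)\ge2^g\ \text{ in case (a)},\qquad N(G)\ge2^{g-1}\ \text{ in case (b)}.
\end{equation}
Suppose that there are counterexamples $T_n$, with duals $G_n$, whose edge-width
tends to infinity. We pass to subsequences freely and omit the index. All
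statements are for large $n$, and $o(1)$ refers to $n\to\infty$.

Fix a Riemannian metric on $S$. Apply (RS) to cubic graphs with smaller and
smaller faces. This lets us draw $G$ and $T$ so that all their faces have
diameter $o(1)$. Any fixed arc can then be \emph{followed} by a path of $T$ or
of $G$, that is, a path within distance $o(1)$ of the arc whose ends tend to the
ends of the arc. Likewise the boundary of a fixed disk can be followed by a
cycle. Paths following disjoint compact arcs are at distance bounded away from
zero.

\subsection{The odd faces}

We may assume one of the following. Either no $G_n$ has an odd face, and we put
$O=\emptyset$. Or every $G_n$ has one, and the union of the closed odd faces
converges in the Hausdorff metric to a nonempty compact set $O$.

Fix closed disks $E_0\subset E_1\subset E_2$ in $S$, each in the interior of the
next. If $O$ is infinite, choose them so that the interior of $E_0$ contains
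$3g$ points of $O$. If $O$ is finite, choose them so that it contains all of
$O$.

Suppose that $O$ is finite, so that all odd faces lie in the interior of $E_0$.
A null-homologous sum of cycles of $G$ that avoids $E_0$ bounds a set of faces
on the side away from $E_0$. It therefore has an even number of edges. Hence
there is a homomorphism $\sigma:H_1(S;\Z_2)\to\Z_2$ such that
\begin{equation}\label{eq:sigma}
|E(C)|\equiv\sigma([C])\pmod2
\quad\text{for every cycle $C$ of $G$ that avoids $E_0$.}
\end{equation}
The same holds in every reduction of $G$. We may assume that $\sigma$ does not
depend on $n$. If $O$ is infinite, we simply put $\sigma=0$. Case (b) of
Theorem~\ref{thm:main} is the case $O=\emptyset$, $\sigma\ne0$.

\subsection{A base vertex}

Put $k=10g+2$. Fix a coordinate square $D=[-3,3]^2$ disjoint from $E_2$. Let
$\Delta_0\subseteq T$ be bounded by a cycle following the boundary of
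$[-2,2]^2$. Apply Lemma~\ref{lem:grow} in $\Delta_0$ to a path following
$[-1,1]\times\{0\}$. This contracts a connected set $B_0$ to a vertex $x$. We
obtain a simple triangulation $T^0$ with two marked edges at $x$, whose marked
dual is a reduction of $G$. Call these two marks the \emph{base marks}.

Fix $3k$ vertical segments $\{s\}\times[-3,3]$ with $-1<s<1$. By
Lemma~\ref{lem:grow}(ii), a path of $T$ following such a segment meets $B_0$.
Traverse it from the top until just before it first meets $B_0$, and add the
edge to $x$. This gives $3k$ paths of $T^0$, called \emph{rays}, that are
disjoint except at $x$. By planarity, they reach $x$ in the cyclic order of the
segments.

Divide the rays into three blocks of $k$ consecutive rays. The blocks span
disjoint closed angles at $x$, so one of these angles contains no marked edge.
Keep only that block. We may assume that it is the same block for all $n$.

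\subsection{Loops, spokes and gates}

Regard $D$ for a moment as a single base point. Fix simple loops
$\gamma_1,\dots,\gamma_g$ at this point, otherwise disjoint, whose complement is
an open disk containing $E_2$. If $\sigma\neq0$, choose them so that $\sigma$ is
the mod 2 intersection number with $\gamma_1$. This is possible because the
intersection form is nondegenerate, every nonzero class in $H_1(S;\Z_2)$
contains a nonseparating simple closed curve, and every such curve extends to a
system of loops.

Flank each $\gamma_i$ by two close parallel loops, one on each side. In each of
the $2g$ corners between the resulting bands, draw two arcs from the base point
to the interior of $E_1$. In one distinguished corner, draw four instead of two.
Take these arcs, called \emph{spokes}, to be disjoint from each other and from
the bands, except at the base point.

The picture has $6g+(4g+2)=k$ ends at the base point. Arrange that they reach
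$D$ at the tops of the $k$ chosen segments, and that the gap outside the block
is the gap between the second and third spokes of the distinguished corner.

Follow the arcs outside $D$ by paths of $T$, and continue them to $x$ along the
rays. This realizes the picture, up to isotopy, in $T^0$. After $x$ is removed,
its loops and spokes are at mutual distances bounded away from zero. Both base
marks lie between the second and third spokes of the distinguished corner.

The two loops flanking $\gamma_i$ bound a disk pinched at $x$. Splitting $x$
turns this disk into a near-triangulation $\Delta_i$ with two boundary vertices
$a_i,b_i$ that are copies of $x$. They are nonadjacent, since $T^0$ has no
loops. The middle loop becomes an $a_i$--$b_i$ path. It satisfies the distance
hypothesis of Lemma~\ref{lem:grow}, because edges of $T^0-x$ have diameter
$o(1)$. The disks $\Delta_1,\dots,\Delta_g$ have disjoint interiors, contain no
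marked edges, and avoid $E_2$.

Apply Lemma~\ref{lem:grow} in each $\Delta_i$. Since $b_i$ is a boundary vertex,
the resulting $\Delta_i'$ contains the edge $a_ib_i$. On $S$ this edge is a loop
$\lambda_i$ at $x$, and the system $(\lambda_i)$ is isotopic to $(\gamma_i)$.
Let $T'$ be the resulting embedded graph and $G'$ its dual, with the marks. Then:
\begin{itemize}
\item $G'$ is a reduction of $G$ and has $2g+2$ marks;
\item $T'-x$ is a subgraph of $T$, which we keep drawn as before;
\item the spokes are unchanged, nothing has changed in $E_2$, and no edge at $x$
meets $E_2$.
\end{itemize}

The edge or once-subdivided edge of $G'$ dual to $\lambda_i$ is \emph{gate $i$}.
Let $J$ be obtained from $G'$ by deleting the gates, including any marks on them
but not their ends. Cutting $S$ along the $\lambda_i$ gives a triangulated
polygon with dual $J$. So $J$ is a connected plane graph, and its outer face
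corresponds to $x$. It is 2-edge-connected, since $T'$ has no loops other than
the $\lambda_i$.

The vertices of degree two in $J$ are the $2g$ gate ends and the remaining
marks. All lie on the outer face. Divide them into $2g+1$ \emph{clusters}. One
cluster consists of the base marks. For each $i$, the edge $a_ib_i$ cuts
$\Delta_i'$ into two halves, and the vertices of degree two in each half form a
cluster. Such a cluster has one gate end and at most two marks. Around the outer
face the clusters occupy disjoint intervals, with two spokes between any two
consecutive ones.

Recall that a \emph{bond} is an edge cut with both sides connected.

\begin{lem}\label{lem:small}
Every bond of $J$ with at most $6g$ edges has a side, called its \emph{small
side}, that meets at most one cluster and either avoids $E_1$ or has diameter
$o(1)$. The estimate is uniform over these bonds.
\end{lem}

\begin{proof}
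The bond corresponds to a cycle $C$ of length at most $6g$ in the planar dual of
$J$. That dual is $T'$ with its loops collapsed to $x$ and its remaining marked
edges doubled. So $C-x$ is a connected subgraph of $T$ with at most $6g$
vertices, and has diameter $o(1)$.

If $C$ meets $E_1$, then $C-x$ lies in $E_2$ and contains no neighbor of $x$.
Thus $C$ avoids $x$ and bounds a disk of diameter $o(1)$ in $E_2$. Take the side
in this disk; it meets no cluster.

Otherwise take the side of $C$ not containing $E_1$. The set $C-x$ meets at most
one spoke, and every other spoke lies on the same side as $E_1$. So the chosen
side meets the outer boundary of $J$ in a possibly empty interval crossed by at
most one spoke. It therefore meets at most one cluster.
\end{proof}

\section{Prescribing the matching at the gates}\label{sec:tutte}

Each gate has two \emph{settings}. For an unmarked gate, we use its edge or we
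do not. For a marked gate, we use exactly one of its two edges. In case (b) of
Theorem~\ref{thm:main} we fix one setting of gate 1, choosing ``not used'' if it
is unmarked. All other settings are arbitrary.

\begin{prop}\label{prop:extend}
Every such choice of settings extends to a perfect matching of $G'$.
\end{prop}

If two perfect matchings differ at gate $i$, their symmetric difference crosses
$\lambda_i$ exactly once, so they are inequivalent. Since $N(G)\ge N(G')$, the
proposition gives \eqref{eq:goal}. This contradicts the choice of the $T_n$ and
proves Theorem~\ref{thm:main}.

\begin{proof}
Let $Y$ be the set of gate ends covered by the chosen edges. Then $J-Y$ has even
order. Suppose that it has no perfect matching. By (T), there is
$X\subseteq V(J)\setminus Y$ such that $J-(X\cup Y)$ has $t\ge|X|+2$ components,
all factor-critical. Call them \emph{pieces}, and let $I$ be the union of their
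vertex sets. Degrees and the functions $d,e$ now refer to $J$.

Put $\kappa(v)=-2$ for $v\in Y$, $\kappa(v)=1$ for the other vertices of degree
two, and $\kappa(v)=0$ for vertices of degree three. Let
$\mu(A)=\sum_{v\in A}|\kappa(v)|$. Each cluster has $\mu\le4$, and
$\mu(V(J))\le6g+2$.

\medskip\noindent\emph{Step 1: two counts.}
For a piece $K$, put $c(K)=d(K)+\mu(K)-3$. The number
$3|K|=2e(K)+d(K)+\mu(K)$ is odd and $d(K)\ge2$, so $c(K)$ is even and
nonnegative. Summing the degrees in $X\cup Y$ gives
\[
3|X|-\mu(X)+\mu(Y)=2e(X\cup Y)+\sum_Kd(K).
\]
Therefore
\begin{equation}\label{eq:count}
6\le3(t-|X|)=\mu(I)-\mu(X)+\mu(Y)-2e(X\cup Y)-\sum_Kc(K).
\end{equation}
In particular
\begin{equation}\label{eq:budget}
2e(X\cup Y)+\sum_Kc(K)\le6g-4,
\end{equation}
and every piece has $d(K)<6g$.

The same count has a local form.
\begin{quote}
$(*)$\quad Let $A$ be a nonempty subset of a small side. Suppose that every edge
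leaving $A$ has its end in $A$ in $X\cup Y$. Then the number $t_A$ of pieces in
$A$ is at most $|X\cap A|$.
\end{quote}
Indeed, $d(A)+\sum_{K\subseteq A}d(K)\le3|X\cap A|+2|Y\cap A|$ and
$d(K)\ge3-\mu(K)$. Hence $3(t_A-|X\cap A|)\le\mu(A)-d(A)\le4-2$, and $(*)$
follows by integrality.

\medskip\noindent\emph{Step 2: every piece lies in a small side.}
Let $K$ be a piece. Each component $A$ of $J-K$ is one side of a bond with at
most $d(K)$ edges. If every such $A$ were the small side, summing $(*)$ would
give $t-1\le|X|$. So for one of these bonds, $K$ is in the small side. By
Lemma~\ref{lem:small}, every piece avoids $E_1$ or has diameter $o(1)$.

\medskip\noindent\emph{Step 3: odd faces.}
Consider an odd face of $G$ inside $E_0$. It has two consecutive vertices that
are both in $X$ or both in one piece $K$. In the second case $K$ has diameter
$o(1)$, so it is a vertex set of $G$ with the same leaving edges. Since $T$ is
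clean, every cut of $G$ with at most three edges has a single vertex on one
side. Thus $d(K)\ge4$, and so $c(K)\ge2$.

In both cases, an edge or a piece within distance $o(1)$ of the face contributes
at least $2$ to the left side of \eqref{eq:budget}. If $O$ is infinite, there
are $3g$ such faces at mutual distances bounded away from zero. They contribute
at least $6g$, a contradiction. From now on $O$ is finite, and \eqref{eq:sigma}
is available.

\medskip\noindent\emph{Step 4: making $X$ agree with a bipartition.}
Take $3g$ disjoint cycles of $G$ following fixed concentric circles around $E_0$
in the interior of $E_1\setminus E_0$. By \eqref{eq:budget}, one of them, $C_0$,
has no edge with both ends in $X$. Let $J^+$ be the connected subgraph of $J$
consisting of $C_0$ and everything outside it. It contains all vertices of
degree two.

Cycles of $J$ are null-homologous. So by \eqref{eq:sigma}, every subgraph of $J$
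that avoids $E_0$ is bipartite. This applies to $J^+$ and, by Step 2, to every
piece meeting $J^+$. These pieces are therefore single vertices, and $C_0$
alternates between $X$ and $I$. Properly color $J^+$ black and white so that the
vertices of $X$ on $C_0$ are white.

Let $U$ consist of the white vertices in $I$ and the black vertices in
$X\cup Y$. It is disjoint from $C_0$. All neighbors of a white vertex in $I$ are
in $U$. Hence every edge leaving $U$ joins a black vertex of $X\cup Y$ to a
white vertex of $X\cup Y$, and $d(U)<3g$ by \eqref{eq:budget}.

Let $A$ be a component of $J[U]$. The component of $J-A$ containing $C_0$ is one
side of a bond with fewer than $3g$ edges. It meets $E_1$ and its diameter is
bounded away from zero, so it is not the small side. Thus $(*)$ applies to $A$.
Summing over all $A$ gives $|I\cap U|\le|X\cap U|$.

Now replace $X$ by $(X\setminus U)\cup(I\cap U)$, and update $I$ and the pieces.
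All white vertices are now in $X\cup Y$, and each black vertex outside $Y$ is a
piece by itself. Nothing changes on or inside $C_0$. The number $t-|X|$ changes
by twice the difference $|X\cap U|-|I\cap U|$ of the old sets, which is
nonnegative. So \eqref{eq:count} still holds.

Let $\chi=1$ on black vertices and $\chi=-1$ on white vertices, and put
\[
\Theta=\sum_{v\in V(J^+)}\chi(v)\kappa(v).
\]
A vertex of degree two that is white or is outside $Y$ contributes
$\chi(v)\kappa(v)$ to $\mu(I)-\mu(X)+\mu(Y)$. A black vertex of $Y$ contributes
$2$, but its two edges lie within $X\cup Y$ and contribute $-4$ to
\eqref{eq:count}. Its total is again $\chi(v)\kappa(v)$. If $O\ne\emptyset$, an
odd face contributes a further $-2$ or less, by Step 3. Hence
\begin{equation}\label{eq:theta}
\Theta\ge6,\qquad\text{and}\qquad\Theta\ge8\ \text{ if }O\ne\emptyset.
\end{equation}

\medskip\noindent\emph{Step 5: computing $\Theta$.}
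By \eqref{eq:sigma}, each of $G(\Delta_0),\dots,G(\Delta_g)$ is bipartite, so
Lemma~\ref{lem:grow}(iv) applies to each.

In the dual of $T^0$, the base marks are joined by a path along the face $x$
that avoids the angle of the chosen block of rays. This path has odd length by
Lemma~\ref{lem:grow}(iv), and it survives unchanged in $J^+$. So the base marks
contribute $0$ to $\Theta$.

For $i\ge1$, let $\Theta_i$ be the contribution of the two clusters in
$\Delta_i'$. Let $\chi_i$ be a proper $\pm1$ coloring of the marked dual of
$\Delta_i'$, including gate $i$. We claim that the sum of $\chi_i\kappa$ over
the two clusters is zero. If the gate is unmarked, the two marks have opposite
signs, and the two gate ends have opposite signs and equal $\kappa$. If the gate
carries a mark of sign $s$, its ends contribute $-s(1-2)=s$ and the other mark
contributes $-s$. This proves the claim.

The dual of each half of $\Delta_i'$ is connected, so $\chi=\pm\chi_i$ on each
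half. Let $\delta_i$ be a cycle formed by gate $i$ and a path in $J^+$. The two
signs agree exactly when $\delta_i$ has even length, and then $\Theta_i=0$. The
cycle $\delta_i$ avoids $E_0$, crosses $\lambda_i$ once, and crosses no other
$\lambda_j$. By \eqref{eq:sigma} and the choice of $\gamma_1$, it has even
length unless $i=1$ and $\sigma\ne0$.

So $\Theta=0$ if $\sigma=0$, contrary to \eqref{eq:theta}. If $\sigma\ne0$, then
$\Theta=\Theta_1$. Summing $|\kappa|$ over the two clusters in $\Delta_1'$ gives
\[
|\Theta_1|\le
\begin{cases}
6&\text{if gate 1 is unmarked and used},\\
4&\text{otherwise}.
\end{cases}
\]
If $O\ne\emptyset$, this contradicts \eqref{eq:theta}. If $O=\emptyset$, we are
in case (b), where our setting of gate 1 gives $|\Theta|\le4$. This again
contradicts \eqref{eq:theta}.
\end{proof}

\section{Proof of Theorem~\ref{thm:color}}\label{sec:color}

Put $w=w(S)=\max\{w_0(S),4\}$.

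\medskip\noindent(a)
Let $T$ have edge-width at least $w$. Every 2-cycle or nonfacial 3-cycle bounds
a disk. Delete the inside of such a disk, merging the two edges in the case of a
2-cycle. This gives a smaller triangulation and does not decrease the
edge-width. Repeat until the triangulation is clean.

A perfect matching of the smaller dual extends across each deleted disk. To see
this, close the disk up to a triangulation of the sphere, by adding a face or
identifying its two boundary edges. Its dual is 2-edge-connected and cubic, so
(P) gives a perfect matching with the required behavior at the boundary. The
complementary 2-factor changes only inside a disk, so it keeps its homology
class.

By Theorem~\ref{thm:main}, the dual of $T$ therefore has a null-homologous
2-factor. If $g\ge2$, it also has one that is not null-homologous, as
$2^{g-1}\ge2$.

The edges of $T$ dual to a 2-factor $F$ form a spanning quadrangulation. The
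length of any cycle in it is congruent modulo 2 to the intersection number of
that cycle with $F$, and its cycles generate $H_1(S;\Z_2)$. So the
quadrangulation is bipartite exactly when $[F]=0$. In that case its bipartition
is a weak 2-coloring of $T$.

\medskip\noindent(b)
Let $H$ be simple and cellularly embedded, with edge-width at least $2w$. Every
facial walk has three consecutive distinct vertices. In each face of length at
least four, add a chord cutting off a triangle on three such vertices. Each
chord is homotopic to a path of length two, so the edge-width remains at least
$w$.

Suppose that the rest of this face has length $\ell$. Fill it with $w$
concentric $\ell$-cycles of new vertices. Join each cycle to the previous one,
and the first to the boundary walk, by a triangulated annulus in which position
$j$ is adjacent to positions $j$ and $j+1$ of the previous layer. Join a new
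central vertex to the innermost cycle.

A noncontractible cycle shorter than $w$ would contain a vertex of $H$, and so
would avoid all central vertices. Projecting the layers to the boundary walks
would give a noncontractible closed walk shorter than $w$ in $H$ with the
chords, which is impossible. So part (a) applies to the new triangulation. Each
face of $H$ contains a triangular face on three of its own vertices. Hence the
resulting coloring restricts to a weak 2-coloring of $H$. \qed

\begin{rem}
No constant works for all surfaces. For every $m$ there is a connected 3-uniform
hypergraph of girth at least $m$ that is not 2-colorable \cite{EH}. Replace its
hyperedges by triangles, and choose a rotation system in which each of these
triangles is a face. The embedded graph has edge-width at least $m$ and no weak
2-coloring. The construction in (b) turns it into a triangulation with
edge-width at least $\lfloor m/2\rfloor$ and no weak 2-coloring.
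\end{rem}

\begin{thebibliography}{99}

\bibitem{Die} R. Diestel, \emph{Graph Theory}, 5th edition, Springer, 2017.

\bibitem{Di} A. A. Diwan, Chords of 2-factors in planar cubic bridgeless graphs,
arXiv:2110.12584 (2021).

\bibitem{En} K. Enami, Spanning bipartite quadrangulations in even
triangulations of real projective spaces, arXiv:2610.29737 (2026).

\bibitem{EH} P. Erd\H os and A. Hajnal, On chromatic number of graphs and
set-systems, \emph{Acta Math. Acad. Sci. Hungar.} 17 (1966), 61--99.

\bibitem{EKKKN} L. Esperet, F. Kardo\v s, A. D. King, D. Kr\'al' and S. Norine,
Exponentially many perfect matchings in cubic graphs, \emph{Adv. Math.} 227
(2011), 1646--1664.

\bibitem{KR} A. K\"undgen and R. Ramamurthi, Coloring face-hypergraphs of graphs
on surfaces, \emph{J. Combin. Theory Ser. B} 85 (2002), 307--337.

\bibitem{KT} A. K\"undgen and C. Thomassen, Spanning quadrangulations of
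triangulated surfaces, \emph{Abh. Math. Semin. Univ. Hambg.} 87 (2017),
357--368.

\bibitem{MT} B. Mohar and C. Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins
University Press, 2001.

\bibitem{NNO} A. Nakamoto, K. Noguchi and K. Ozeki, Spanning bipartite
quadrangulations of even triangulations, \emph{J. Graph Theory} 90 (2019),
267--287.

\bibitem{No} K. Noguchi, Spanning bipartite quadrangulations of triangulations
of the projective plane, \emph{SIAM J. Discrete Math.} 38 (2024).

\bibitem{Pe} J. G. Penaud, Une propri\'et\'e de bicoloration des hypergraphes
planaires, \emph{Cahiers Centre \'Etudes Rech. Op\'er.} 17 (1975), 345--349.

\bibitem{Pl} J. Plesn\'{\i}k, Connectivity of regular graphs and the existence
of 1-factors, \emph{Mat. \v Casopis} 22 (1972), 310--318.

\bibitem{RS} N. Robertson and P. D. Seymour, Graph minors. VII. Disjoint paths
on a surface, \emph{J. Combin. Theory Ser. B} 45 (1988), 212--254.

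\end{thebibliography}

\end{document}
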